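\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[Leading terms and systolic growth]{Leading terms of lattices and systolic growth of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier computed the systolic growth of several nilpotent Lie groups, including a 7-dimensional group for which its degree is not an integer. We give a short proof of these results.

The existing proofs replace a lattice by a nearby subring of the Lie algebra, at the cost of an index which has to be bounded uniformly. We use instead the leading terms of the elements of the lattice. They form a Lie ring with exactly the same covolume, and each lower bound becomes a product of a few elementary inequalities.
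\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Let $G$ be a simply connected nilpotent Lie group, with a Haar measure and with the word length $|\cdot|$ given by a compact symmetric neighborhood of the identity. The \emph{systole} of a lattice is the least length of its nontrivial elements. Following Gromov \cite{Gro} and Cornulier \cite{C16,C17}, the \emph{systolic growth} $\sigma_G(r)$ is the infimum of the covolumes of the lattices of systole $\ge r$. For a lattice $\Gamma$, one defines $\sigma_\Gamma(r)$ as the least index of a subgroup of $\Gamma$ of systole $\ge r$. We write $f\preceq g$ if $f(r)\le Cg(Cr)+C$ for some constant $C$, and $f\simeq g$ if $f\preceq g\preceq f$.

Let $(\g^s)_{s\ge1}$ be the lower central series of the Lie algebra $\g$ of $G$. Balls of radius $r$ have volume $\simeq r^D$, where $D=\sum_s\dim\g^s$ is the homogeneous dimension \cite{Gui}. When $G$ has lattices, $\sigma_G\simeq r^D$ holds exactly when $\g$ is Carnot, that is, has a grading in positive integers generated in degree 1 \cite{C16}.

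\subsection{The estimates}

The first computations outside the Carnot case are the four theorems below, which are Theorems 1.4--1.7 of \cite{C17}. Our purpose is to prove them more simply. Say that $G$ has \emph{systolic degree} $\alpha$ if it has lattices and $\sigma_G\simeq\sigma_\Gamma\simeq r^\alpha$ for every lattice $\Gamma$.

\begin{thm}\label{t5}
The two non-Carnot simply connected nilpotent Lie groups of dimension $5$, for which $D=8$ and $D=11$, have systolic degree $D+1$.
\end{thm}

The main result of \cite{C17} is that the degree need not be an integer.

\begin{thm}\label{t7}
Some simply connected nilpotent Lie group of dimension $7$ has systolic degree $D+3/2$.
\end{thm}

The other two results show that the difference with $D$ is unbounded.

\begin{thm}\label{tW}
Let $n\ge3$ and let $\g$ be the truncated Witt algebra, with basis $e_1,\dots,e_n$ and brackets $[e_i,e_j]=(i-j)e_{i+j}$, where $e_k=0$ for $k>n$. Then $G$ has systolic degree $D+\lceil(n-4)/2\rceil$, with $D=1+n(n-1)/2$.
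\end{thm}

\begin{thm}\label{tC}
Let $n\ge0$ and let $\g$ be the central product of the $4$-dimensional filiform algebra with the $(2n+1)$-dimensional Heisenberg algebra. Then $G$ has systolic degree $D+n$, with $D=2n+7$.
\end{thm}

In \cite{C17}, Theorem \ref{t7} is stated for $G$ and one lattice, and Theorems \ref{tW} and \ref{tC} for $G$ only.

\subsection{Outline of the method}

The logarithm of a lattice $\Gamma$ need not be stable under sums or brackets. The proofs in \cite{C17} therefore rest on a comparison between lattices and discrete cocompact subrings of $\g$, up to an index bounded independently of the lattice \cite[\S4 and Appendix A]{C17}.

We bypass this comparison. All the Lie algebras above have a grading in positive integers, usually not a Carnot one, whose associated filtration is rational for every lattice. For each element of $\Gamma$, keep only its component of lowest degree. These leading terms generate a Lie subring of $\g$, because the leading term of a commutator is given by the bracket. This subring has the same covolume as $\Gamma$, because they share a fundamental domain (Lemma \ref{lead}). It may have a much smaller systole than $\Gamma$, but that does no harm: we use the systole only to pack a box in each term of the filtration, and this can be done in the group.

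For the upper bounds we write down subgroups directly. Besides the Baker--Campbell--Hausdorff (BCH) formula, the only inputs are the classical results of Guivarc'h and Malcev stated in \S\ref{classical}, and, for Theorem \ref{t5}, the list of the two Lie algebras concerned.

\subsection{Earlier work}

The examples and the notion of solid ideal come from \cite{C17}. So does the strategy of combining bracket inequalities with volume inequalities along a flag, as well as most of the exponents used for the upper bounds. What we remove is the comparison just mentioned and the renormalization by a varying bracket \cite[\S6]{C17}. In addition, one product of three inequalities replaces the discussion modulo 3 in \cite[Lemma 7.5]{C17}, a determinant replaces the induction in \cite[Lemma 7.7]{C17}, and the rational forms in dimension 5 need not be classified.

Deng and Ni \cite{DN} have recently shown that every filiform group with a lattice has a rational systolic degree, given by a linear program. In particular, the assertion about all lattices in Theorems \ref{t7} and \ref{tW} is due to them. They also give explicit combinations of inequalities for graded filiform algebras. Their general theorem, which we do not reprove, uses semi-invariants and quantitative nondivergence. It relies on the same comparison, as do their direct computations \cite[\S2.2, Example 1.3, Lemma 2.2]{DN}.

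Our tools are old. The graded Lie ring of a filtered group goes back to Magnus and Lazard \cite{Laz}, and divisibility among the diagonal entries of a triangular generating family is familiar in subgroup counting \cite{GSS}. Clearing denominators in the BCH formula is the usual way to construct lattices \cite[\S5.1]{CG}. Lemma \ref{descent} is a variant of the descent of Carnot gradings in \cite{C16}.

\section{Preliminaries}

\subsection{Classical facts}\label{classical}

We identify $G$ with $\g$ through the exponential map. Thus $x^{-1}=-x$, the product is given by the BCH formula, and each subalgebra is a subgroup on which Lebesgue measure is a Haar measure. All lattices are cocompact. We use the following two results.

\medskip
\noindent\textbf{Guivarc'h's estimate} \cite{Gui}. Let $\g=\bigoplus\vv_i$ be a direct sum of normed subspaces, and let $w_i$ be positive integers with $\g^s=\bigoplus_{w_i\ge s}\vv_i$ for all $s$. For $x=\sum x_i$, put $\lfloor x\rfloor=\max\|x_i\|^{1/w_i}$. Then there is $C\ge1$ such that
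\begin{equation}\label{gui}
|x|\le C\lfloor x\rfloor+C\quad\text{and}\quad\lfloor x\rfloor\le C|x|+C\qquad\text{for all }x.
\end{equation}

\noindent\textbf{Malcev's theory} \cite{Mal}, \cite[\S5.1]{CG}. The group $G$ has a lattice if and only if $\g$ has a basis with rational structure constants. The $\Q$-span $\g_\Gamma$ of a lattice $\Gamma$ is a $\Q$-form of the Lie algebra $\g$, and lattices with the same $\Q$-span are commensurable. If an ideal $\mk h$ is \emph{$\Gamma$-rational}, that is, spanned by elements of $\g_\Gamma$, then $\Gamma\cap\mk h$ is a lattice in $\mk h$ and the image of $\Gamma$ is a lattice in $G/\mk h$.

\medskip
A word length on a lattice $\Gamma$ is bi-Lipschitz to the restriction of $|\cdot|$, so we may measure all systoles in $G$. The covolume of a subgroup of $\Gamma$ is proportional to its index, so $\sigma_G\preceq\sigma_\Gamma$. It thus suffices to bound $\sigma_G$ from below and $\sigma_\Gamma$ from above.

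\subsection{Solid gradings}

By a \emph{grading} we mean a decomposition $\g=\bigoplus_{i\ge1}\vv_i$ with $[\vv_i,\vv_j]\subset\vv_{i+j}$. Some $\vv_i$ may be zero. We write $x_i$ for the component of $x$ in $\vv_i$, and call the ideals $\g_i=\bigoplus_{j\ge i}\vv_j$ the \emph{tails}.

As in \cite{C17}, an ideal is \emph{solid} if it is $\Gamma$-rational for every lattice $\Gamma$. The terms $\g^s$ are solid. If $\mk a$ and $\mk b$ are solid, so is $\{x:[x,\mk a]\subset\mk b\}$, since it is defined by rational linear equations in any basis of $\g_\Gamma$.

\begin{defn}
A grading is \emph{solid} if its tails are solid and include all the $\g^s$. For $\vv_i\ne0$, the \emph{depth} $w_i$ is then the largest $s$ with $\vv_i\subset\g^s$.
\end{defn}

For a solid grading, \eqref{gui} applies with these $w_i$, and $D=\sum w_i\dim\vv_i$.

\begin{ex}[compare {\cite[Example 2.7]{C17}}]\label{fili}
Let $\g$ be graded by the lines $\vv_i=\R e_i$ for $1\le i\le n$, where $n\ge4$, and suppose that $[e_1,e_i]\ne0$ for $2\le i<n$. Then $\g_i=\g^{i-1}$ for $i\ge3$, and $\g_2=\{x:[x,\g_3]\subset\g_5\}$. So the grading is solid, with depths $(1,1,2,\dots,n-1)$, and $D=1+n(n-1)/2$.
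\end{ex}

\section{Leading terms and lower bounds}

Fix a grading of $\g$ and a Lebesgue measure on each $\vv_i$, and give the tails the product measures. For a subgroup $\Gamma$ of $G$, set
\[L_i=\{x_i:\ x\in\Gamma\cap\g_i\}\subset\vv_i.\]

\begin{lem}\label{lead}
The $L_i$ are additive subgroups, and $[L_i,L_j]\subset L_{i+j}$. If each $L_j$ is a lattice in $\vv_j$, of covolume $a_j$ (with $a_j=1$ when $\vv_j=0$), then $\Gamma\cap\g_i$ is a lattice in $\g_i$, of covolume
\[b_i=\prod_{j\ge i}a_j.\]
\end{lem}

\begin{proof}
For $x\in\g_i$ and $y\in\g_j$, the BCH formula gives
\[xy\in x+y+\g_{i+j},\qquad xyx^{-1}y^{-1}\in[x_i,y_j]+\g_{i+j+1}.\]
This proves the first assertion. It also shows that left multiplication by $\gamma\in\g_j$ fixes the components of degree $<j$ and adds $\gamma_j$ to that of degree $j$.

Let $P_j$ be a half-open fundamental parallelepiped of $L_j$, and $P=\prod_{j\ge i}P_j$. Multiplying by elements of $\Gamma\cap\g_j$ for $j=i,i+1,\dots$ in turn, we can move any point of $\g_i$ into $P$. A nontrivial $\gamma\in\Gamma\cap\g_i$ has a leading term $\gamma_j\in L_j\smallsetminus\{0\}$. Hence $\gamma$ is bounded away from $0$, and $\gamma P\cap P=\emptyset$. So $\Gamma\cap\g_i$ is discrete and has $P$ as a bounded fundamental domain.
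\end{proof}

From now on, $u\gtrsim v$ means $u\ge cv$ for a constant $c>0$ which depends neither on $r$ nor on the lattice being estimated.

\begin{prop}\label{lower}
Suppose that the grading is solid, and let $\Gamma$ be a lattice of systole $\ge r$, with $r$ large enough. Then each $L_i$ is a lattice in $\vv_i$, the covolume of $\Gamma$ is $b_1$, and
\begin{equation}\label{tail}
b_i\gtrsim r^{D_i},\qquad\text{where }D_i=\sum_{j\ge i}w_j\dim\vv_j.
\end{equation}
Moreover, if $\vv_i$, $\vv_j$, $\vv_{i+j}$ are lines and $[\vv_i,\vv_j]\ne0$, then
\begin{equation}\label{brk}
a_ia_j\gtrsim a_{i+j}.
\end{equation}
\end{prop}

\begin{proof}
Since $\g_i$ and $\g_{i+1}$ are $\Gamma$-rational, the image $L_i$ of $\Gamma\cap\g_i$ in $\g_i/\g_{i+1}=\vv_i$ is cocompact and discrete. So Lemma \ref{lead} applies.

Let $r>4C$. By \eqref{gui}, the elements of the box $B=\{x\in\g_i:\lfloor x\rfloor\le r/(4C)\}$ have length $<r/2$. Thus $xy^{-1}\notin\Gamma$ for distinct $x,y\in B$, and $b_i$ is at least the volume of $B$. This is \eqref{tail}.

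For \eqref{brk}, choose a vector $e_k$ of measure $1$ in each of the three lines, so that $L_k=\Z a_ke_k$, and write $[e_i,e_j]=\lambda e_{i+j}$. By Lemma \ref{lead}, $\lambda a_ia_j$ is a nonzero integer multiple of $a_{i+j}$.
\end{proof}

\section{Upper bounds}

Fix a solid grading and a lattice $\Gamma$. We first make the grading rational. This step is needed only to treat all lattices: if the $\vv_i$ are already $\Gamma$-rational, one can take $\vv'_i=\vv_i$.

\begin{lem}\label{descent}
There is a grading $\g=\bigoplus\vv'_i$ by $\Gamma$-rational subspaces, with the same tails, such that $[\vv_i,\vv_j]=0$ implies $[\vv'_i,\vv'_j]=0$.
\end{lem}

\begin{proof}
Consider the derivations $\delta$ of $\g$ with $(\delta-i)\g_i\subset\g_{i+1}$ for all $i$. In a basis of $\g_\Gamma$, they are the solutions of an inhomogeneous linear system with rational coefficients. Multiplication by $i$ on $\vv_i$ is a real solution, so there is a rational solution $\delta$. A finite product $\prod_{j\ge i}(\delta-j)$ kills $\g_i$. Hence the eigenspaces $\vv'_i=\ker(\delta-i)$ form a rational grading with tails $\g_i$. If $[\vv_i,\vv_j]=0$, then $[\vv'_i,\vv'_j]\subset\vv'_{i+j}\cap\g_{i+j+1}=0$.
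\end{proof}

\begin{prop}\label{upper}
For each $i$ with $\vv_i\ne0$, let $m_i\ge w_i$ be a rational number. Suppose that $m_i+m_j\ge m_{i+j}$ whenever $[\vv_i,\vv_j]\ne0$. Then $\sigma_\Gamma\preceq r^M$, where $M=\sum m_i\dim\vv_i$.
\end{prop}

\begin{proof}
By Lemma \ref{descent}, we may assume that the $\vv_i$ are $\Gamma$-rational. Let $N$ be a common denominator of the coefficients of the BCH formula, truncated at the nilpotency length. Choose a homogeneous basis of $\g_\Gamma$, and multiply it by an integer so that all structure constants lie in $N\Z$. Let $E_i$ be the $\Z$-span of the basis vectors of degree $i$.

Let $q$ be a common denominator of the $m_i$. When $t$ is the $q$-th power of a positive integer, put
\[\Gamma_t=\bigoplus_it^{m_i}E_i\ \subset\Gamma_1.\]
The hypothesis gives $[\Gamma_t,\Gamma_t]\subset N\Gamma_t$, so $\Gamma_t$ is a subgroup of $G$ by the BCH formula. By Lemma \ref{lead}, it is a lattice of covolume proportional to $t^M$. Since $m_i\ge w_i$, its nonzero elements satisfy $\lfloor x\rfloor\ge t$, for the sup norms in the chosen basis. By \eqref{gui}, its systole is at least $t/C-1$.

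The lattices $\Gamma_1$ and $\Gamma$ are commensurable, and $[\Gamma_t:\Gamma_t\cap\Gamma]\le[\Gamma_1:\Gamma_1\cap\Gamma]$. So $\Gamma_t\cap\Gamma$ has index $O(t^M)$ in $\Gamma$. Given $r$, it remains to choose $t$ between $C(r+1)$ and $2^qC(r+1)$.
\end{proof}

\section{Precise estimates}

In each case we give a solid grading, bound $b_1$ from below by Proposition \ref{lower}, and give exponents $m_i$ for which Proposition \ref{upper} yields the same power of $r$. We list only the nonzero brackets, up to antisymmetry, and a vector $e_i$ always has degree $i$. All structure constants are integers, so lattices exist.

\subsection{Dimension 5: proof of Theorem \ref{t5}}

The two algebras are $L_{5,5}$ and $L_{5,6}$ in the classification \cite{dG}; see also \cite[\S7.1]{C17}.

The algebra $L_{5,5}$ has a basis $(e_2,e_3,e_4,e_5,e_7)$ with
\[[e_2,e_3]=e_5,\qquad[e_2,e_5]=[e_3,e_4]=e_7.\]
This grading is solid: $\g_7=\g^3$, $\g_5=\g^2$, $\g_4=\{x:[x,\g]\subset\g^3\}$, and $\g_3$ is the centralizer of $\g^2$. The depths are $(1,1,1,2,3)$, so $D=8$. We have
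\[b_1=(a_2a_5)(a_3a_4)a_7\gtrsim a_7^3\gtrsim r^9,\]
and the exponents $(1,1,2,2,3)$ give the upper bound $r^9$.

The algebra $L_{5,6}$ has brackets $[e_1,e_i]=e_{i+1}$ for $2\le i\le4$ and $[e_2,e_3]=e_5$. Example \ref{fili} applies, and $D=11$. We have
\[b_1=(a_1a_4)(a_2a_3)a_5\gtrsim a_5^3\gtrsim r^{12},\]
and the exponents $(1,2,2,3,4)$ give the upper bound $r^{12}$.\qed

\subsection{A non-integral degree: proof of Theorem \ref{t7}}

Let $\g$ have basis $e_1,\dots,e_7$ and brackets
\[[e_1,e_i]=e_{i+1}\ \ (2\le i\le6),\qquad[e_2,e_3]=e_5,\quad[e_2,e_4]=e_6,\quad[e_3,e_4]=e_7.\]
For degree reasons the Jacobi identity only has to be checked on $(e_1,e_2,e_3)$ and $(e_1,e_2,e_4)$, where it holds. Example \ref{fili} applies, so the depths are $(1,1,2,3,4,5,6)$ and $D=22$.\footnote{The value $29$ printed in \cite[\S7.2]{C17} is a slip, which does not affect the formula $D+3/2$.}

By \eqref{brk},
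\begin{align*}
(a_2a_3a_4)^2&=(a_2a_3)(a_2a_4)(a_3a_4)\gtrsim a_5a_6a_7=b_5,\\
a_1^2b_5&=(a_1a_5)(a_1a_6)a_7\gtrsim a_6a_7^2=b_6b_7.
\end{align*}
Since $(D_5,D_6,D_7)=(15,11,6)$, we get from \eqref{tail}
\[b_1^2=a_1^2(a_2a_3a_4)^2b_5^2\gtrsim a_1^2b_5^3\gtrsim b_5^2b_6b_7\gtrsim r^{47}.\]
The exponents $(1,\frac32,\frac52,\frac72,4,5,6)$ satisfy the hypotheses of Proposition \ref{upper}, and their sum is $47/2$. So the systolic degree is $47/2=D+3/2$.\qed

\subsection{Truncated Witt algebras: proof of Theorem \ref{tW}}

For $n=3$, use the solid grading $\g=\langle e_1,e_2\rangle\oplus\R e_3$ in degrees 1 and 2. Then \eqref{tail} and the exponents $m_i=w_i$ show that the degree is $D=4$.

Let $n\ge4$, so that Example \ref{fili} applies. Put $m_i=i$ for $i<n/2$ and $m_i=i-1$ otherwise. If $i<j$ and $i+j\le n$, then $m_i=i$ and $m_{i+j}\le i+m_j$. So Proposition \ref{upper} applies, with $M=D+\lceil n/2\rceil-2$. This is the announced degree. It equals $(n^2-1)/2$ for odd $n$ and $n^2/2-1$ for even $n$.

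For the lower bound, \eqref{brk} holds for all $i<j$ with $i+j\le n$. If $n=2k+1$, pairing the indices with sum $n$ gives
\[b_1\gtrsim a_n^{k+1}\gtrsim r^{(n-1)(k+1)}=r^{(n^2-1)/2}.\]
If $n=2k$, pairing the indices with sum $n$, $n-1$ and $n-2$ gives respectively
\[b_1\gtrsim a_k\,a_n^{k-1}\,b_n,\qquad b_1\gtrsim a_{n-1}^{k-1}\,b_{n-1},\qquad b_1\gtrsim a_{k-1}\,a_{n-2}^{k-2}\,b_{n-2}.\]
Multiply these and use $a_{k-1}a_k\gtrsim a_{n-1}$:
\[b_1^3\gtrsim a_{n-2}^{k-2}\,a_{n-1}^{k}\,a_n^{k-1}\,b_{n-2}b_{n-1}b_n=b_{n-2}^{k-1}\,b_{n-1}^3.\]
As $D_{n-2}=3(n-2)$ and $D_{n-1}=2n-3$, we obtain $b_1\gtrsim r^{(k-1)(n-2)+2n-3}=r^{n^2/2-1}$.\qed

\subsection{Central products: proof of Theorem \ref{tC}}

Write $\g=\R e_1\oplus\vv_3\oplus\R e_4\oplus\R e_5\oplus\R e_6$, where $\vv_3=\R^{2n}$ carries its standard measure and its standard symplectic form $\omega$, with brackets
\[[e_1,e_4]=e_5,\qquad[e_1,e_5]=e_6,\qquad[x,y]=\omega(x,y)e_6\quad(x,y\in\vv_3).\]
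This grading is solid: $\g_6=\g^3$, $\g_5=\g^2$, $\g_3$ is the centralizer of $\g^2$, and $\g_4$ is the centralizer of $\g_3$. The depths are $(w_1,w_3,w_4,w_5,w_6)=(1,1,1,2,3)$, so $D=2n+7$. The exponents $(1,\frac32,1,2,3)$ give the upper bound $r^{3n+7}$.

Normalize measures so that $L_6=\Z a_6e_6$. The matrix of $\omega$ in a basis of $L_3$ has determinant $a_3^2\ne0$, and its entries lie in $a_6\Z$ by Lemma \ref{lead}. Hence $a_3\ge a_6^n\gtrsim r^{3n}$. Moreover,
\[(a_1b_4)^2=(a_1a_4)(a_1a_5)a_4a_5a_6^2\gtrsim a_4a_5^2a_6^3=b_4b_5b_6\gtrsim r^{6+5+3}.\]
Therefore $b_1=a_3\cdot a_1b_4\gtrsim r^{3n+7}=r^{D+n}$.\qed

\end{document}
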